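\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rann}{r.ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
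\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}

\begin{document}
\title{The GK-dimension of graded twisted Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that a locally finite graded twisted Calabi-Yau algebra of dimension $d$ and polynomial growth has GK-dimension $d$. We show that for noetherian algebras this is true precisely when $d \leq 3$. For $d = 2$ we prove the conjecture in full. For $d = 3$ we show that the GK-dimension is at least $3$, with equality in the noetherian case. No assumption is made on the quiver or on the degrees of its arrows. For $d = 4$ we construct a noetherian Calabi-Yau algebra of GK-dimension $6$, given by a quiver with two vertices, five arrows, and six cubic relations. Its tensor powers show that the difference between the two dimensions can be arbitrarily large.
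\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The global dimension of a polynomial ring equals its Gelfand-Kirillov (GK) dimension, and the same has long been expected of Artin-Schelter (AS) regular algebras \cite{AS}. Graded twisted Calabi-Yau algebras, which are defined in Section~\ref{sec:parity}, extend the AS regular algebras to quivers with more than one vertex. This paper compares the two dimensions in that larger class. Throughout, $k$ is a field, graded algebras are $\N$-graded $k$-algebras, and \emph{noetherian} means left and right noetherian. We call $A$ \emph{locally finite} when each $A_p$ is finite-dimensional, and \emph{connected} when $A_0 = k$.

Reyes and Rogalski \cite{RR2} showed that a locally finite graded twisted Calabi-Yau algebra either grows exponentially or has integral GK-dimension. The value of this integer is the subject of the following conjecture, which is recorded in \cite[Section~8]{RR2} and \cite[Section~1]{GR}.

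\begin{conjecture}
\label{conj}
If $A$ is a locally finite graded twisted Calabi-Yau algebra of dimension $d$ and $\GKdim(A) < \infty$, then $\GKdim(A) = d$.
\end{conjecture}

For connected algebras of dimension at most $3$, this is known from the work of Artin, Schelter, Tate, Van den Bergh, and Stephenson \cite{AS, ATV1, St}. In \cite{RR2} it is proved for $d \leq 1$, and for $d = 2$ when all arrows of the underlying quiver have degree $1$. For $d = 3$ it is proved there under three further hypotheses: the arrows have degree $1$, the incidence matrix is normal, and $\GKdim(A) \geq 3$. The classifications of small quivers in \cite{GR, GLNW} take $\GKdim(A) = 3$ as a hypothesis. More recently, Kaygun \cite{Ka} found parity restrictions on the local Smith form of the inverse of the matrix Hilbert series. For quivers with one vertex they give $\GKdim(A) \equiv d \pmod 2$, in agreement with a result of Kabbaj discussed in \cite{Ka}.

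The shape of the Hilbert series does not by itself decide the conjecture, even for $d = 3$. For the incidence matrix $M = \left(\begin{smallmatrix} 2&3&0\\1&0&2\\4&0&0 \end{smallmatrix}\right)$, the series $(I - Mt + M^Tt^2 - It^3)^{-1}$ predicted by \cite{RR2} has all its poles at roots of unity, and its pole at $t = 1$ has order $5$; see \cite[Lemma~6.10]{GR} and \cite[Section~4.2]{Ka}.

Our first theorem collects the positive results. It holds over any field, for any quiver, and for generators of any degrees.

\begin{theorem}
\label{thm:main1}
(Propositions~\ref{prop:parity} and~\ref{prop:lower}, Theorem~\ref{thm:dim3}, Corollary~\ref{cor:dim2})
Let $A$ be a locally finite graded twisted Calabi-Yau algebra of dimension $d$ with $\GKdim(A) < \infty$.
\begin{enumerate}
\item $\GKdim(A) \equiv d \pmod 2$.
\item If $d = 2$, then $\GKdim(A) = 2$.
\item If $d = 3$, then $\GKdim(A) \geq 3$. If in addition $A$ is noetherian, then $\GKdim(A) = 3$.
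\end{enumerate}
\end{theorem}

\noindent In particular, the hypothesis $\GKdim(A) \geq 3$ can be deleted from \cite[Theorem~1.3(3)]{RR2}. The main work lies in the upper bound in part~(3). In Section~\ref{sec:mult} we introduce a subadditive function on modules, modeled on the Harder-Narasimhan polygon \cite{HN}, and obtain from it linear inequalities for the Hilbert function of any module of projective dimension at most $2$. In Section~\ref{sec:dim3} we show that these inequalities contradict Calabi-Yau duality when the GK-dimension exceeds $3$.

In Section~\ref{sec:dim4} we disprove Conjecture~\ref{conj} in every remaining dimension. Let $Q$ be the quiver with two vertices, two arrows $u, v \colon 1 \to 2$, and three arrows $x_0, x_1, x_2 \colon 2 \to 1$, all of degree $1$. Paths are read from left to right.

\begin{theorem}
\label{thm:main2}
(Propositions~\ref{prop:cy4}, \ref{prop:hs4}, and~\ref{prop:noeth}, Corollary~\ref{cor:higher})
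Let $k$ be an infinite field of characteristic different from $3$. For general $a, b, c \in ku + kv$, let $A$ be the quotient of $kQ$ by the six relations
\begin{equation}
\label{eq:relations}
u x_i v - v x_i u, \qquad x_{i+1}\, a\, x_{i+2} + x_{i+2}\, b\, x_{i+1} + x_i\, c\, x_i \qquad (i \in \Z/3).
\end{equation}
In characteristic $0$ one may take $(a,b,c) = (u,\, v,\, 2u+4v)$.
\begin{enumerate}
\item $A$ is noetherian and Calabi-Yau of dimension $4$.
\item $\GKdim(A) = 6$. More precisely, the matrix Hilbert series of $A$ is
\begin{equation}
\label{eq:hs4}
\frac{1}{(1-t^2)^6} \begin{pmatrix} 1 + t^6 & 2t - 3t^3 + 3t^5 \\ 3t - 3t^3 + 2t^5 & 1 + t^6 \end{pmatrix}.
\end{equation}
\item For all integers $d \geq 4$ and $0 \leq m \leq d/4$, there is a noetherian locally finite graded Calabi-Yau algebra of dimension $d$ and GK-dimension $d + 2m$.
\end{enumerate}
\end{theorem}

\noindent We obtain $A$ from a family of Sklyanin algebras over $\PP^1$. Only finitely many points of the parameter plane give degenerate algebras, so a complete line can avoid them all. The graded pieces of the family are then vector bundles on $\PP^1$. Their ranks grow quadratically, but their degrees grow like a fifth power.

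Together the two theorems determine the dimensions in which Conjecture~\ref{conj} holds for noetherian algebras. Two questions are not settled here. We do not know whether a non-noetherian twisted Calabi-Yau algebra of dimension $3$ can have finite GK-dimension greater than $3$. Also, our counterexamples are not connected, so they do not decide the original question for AS regular algebras.

\section{Matrix Hilbert series and the parity of the GK-dimension}
\label{sec:parity}

In this section we recall the results that we need from \cite{RR1, RR2}, and prove the parts of Theorem~\ref{thm:main1} that do not involve chain conditions.

Modules over a graded algebra are graded left modules unless we say otherwise, and shifts are given by $M(m)_p = M_{m+p}$. A module is \emph{perfect} if it has a finite resolution by finitely generated projectives. An algebra $A$ is \emph{twisted Calabi-Yau of dimension $d$} if it is perfect over $A^e = A \otimes_k A\op$, the groups $\Ext^i_{A^e}(A, A^e)$ vanish for $i \neq d$, and $\Ext^d_{A^e}(A, A^e)$ is an invertible bimodule. It is \emph{Calabi-Yau} if this bimodule is isomorphic to $A$. For graded $A$, the twisted Calabi-Yau condition is equivalent to its graded version. These conditions are preserved by extension of the base field, and by tensor products, under which dimensions add \cite[Section~4]{RR1}.

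Let $A$ be locally finite, and let $S$ be its quotient by the graded Jacobson radical. We call $A$ \emph{elementary} if $S \cong k^n$. By \cite[Lemma~6.2]{RR2}, a locally finite twisted Calabi-Yau algebra becomes elementary after a finite field extension and a Morita equivalence. Neither step changes $d$ or the GK-dimension, and both preserve the noetherian property. It therefore suffices to prove Theorem~\ref{thm:main1} for elementary algebras.

For elementary $A$, fix primitive orthogonal idempotents $e_1, \dots, e_n \in A_0$ with sum $1$. The \emph{matrix Hilbert series} $h(t)$ has $(i,j)$ entry $\sum_p \dim(e_i A_p e_j) t^p$. For a finitely generated left module $M$, let $h_M(t)$ be the column with entries $\sum_p \dim(e_j M_p) t^p$. For a right module, let $h_M(t)$ be the analogous row.

\begin{theorem}
\label{thm:RR}
(\cite[Propositions~2.8, 4.2, 4.4, 6.4, and Theorem~6.3]{RR2})
Let $A$ be a locally finite elementary twisted Calabi-Yau algebra of dimension $d$.
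\begin{enumerate}
\item $A$ has graded global dimension $d$, and $S$ is perfect on both sides. We have $\Ext^i_A(S, A) = 0$ for $i \neq d$, and $\Ext^d_A(S,A)$ is a direct sum of one shift of each simple right module $e_jS$.
\item $h(t) = q(t)^{-1}$ for some $q(t) \in M_n(\Z[t])$. If $M$ is perfect with minimal resolution $Q_\bullet$, then the coefficient of $t^p$ in the $i$th entry of $q(t) h_M(t)$ is the alternating sum of the multiplicities of $Ae_i(-p)$ in the terms of $Q_\bullet$.
\item There are a permutation matrix $P$ and a matrix $t^L = \diag(t^{\ell_1}, \dots, t^{\ell_n})$ such that $q(t) = (-1)^d P t^L q(t^{-1})^T$ and $Pt^L$ commutes with $q(t)$.
\item If $\GKdim(A) < \infty$, then all poles of $h(t)$ are roots of unity, and $\GKdim(A)$ is the order of the pole at $t = 1$. This applies whenever $A$ is noetherian.
\end{enumerate}
\end{theorem}

For the rest of this section $A$ is as in Theorem~\ref{thm:RR}, with $g = \GKdim(A) < \infty$. Part~(3) gives the identity of rational functions
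\begin{equation}
\label{eq:functional}
h(t) = (-1)^d (Pt^L)^{-1} h(t^{-1})^T.
\end{equation}
By part~(4), the matrix
\[
C = \lim_{s \to 0} s^g h(e^{-s})
\]
exists and is nonzero. Its entries are nonnegative rational numbers.

\begin{proposition}
\label{prop:parity}
We have $g \equiv d \pmod 2$ and $C = P^{-1} C^T$.
\end{proposition}

\begin{proof}
Put $t = e^{-s}$ in \eqref{eq:functional}, multiply by $s^g$, and let $s \to 0$. This gives $C = (-1)^{d+g} P^{-1} C^T$. Both $C$ and $P^{-1}C^T$ are nonzero and nonnegative, so the sign is positive.
\end{proof}

\begin{proposition}
\label{prop:lower}
If $d \geq 3$, then $g \geq 2$. In particular, if $d = 3$ then $g \geq 3$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. Suppose that $g \leq 1$. By Theorem~\ref{thm:RR}(4), the function $p \mapsto \dim A_p$ is eventually a quasi-polynomial. It is nonnegative, so $g \leq 1$ forces it to be bounded.

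Choose $r$ so that the terms of the minimal resolution of the right module $S$ are generated in degrees at most $r$. For $m \geq 1$ put $X_m = A_{\geq m}(m)$ and $Y_m = X_m/(X_m)_{>r}$. Since $\Tor_i^A(S, A_{\geq m}) \cong \Tor^A_{i+1}(S, A/A_{\geq m})$, the terms of the minimal resolution of $X_m$ are generated in degrees $0, \dots, r$. The modules $Y_l$ and $A(l)$ agree in these degrees, so
\[
\Ext^i_A(X_m, Y_l)_0 \cong \Ext^i_A(X_m, A(l))_0 = \Ext^i_A(A_{\geq m}, A)_{l-m}.
\]
Because $d \geq 3$, we have $\Ext^i_A(A/A_{\geq m}, A) = 0$ for $i \leq 2$. Hence the displayed group is $A_{l-m}$ for $i = 0$ and is zero for $i = 1$. There are no nonzero degree zero maps $(X_m)_{>r} \to Y_l$, and it follows that
\[
\Hom_A(Y_m, Y_l)_0 \cong A_{l-m}, \qquad \Ext^1_A(Y_m, Y_m)_0 = 0.
\]
Thus the $Y_m$ are pairwise nonisomorphic, have no self-extensions, and have bounded dimension.

Graded modules concentrated in degrees $0, \dots, r$ are the modules over a finite-dimensional algebra. By Voigt's lemma \cite{Ga}, such a module without self-extensions has an open orbit in the module variety, so there are only finitely many in each dimension. This is a contradiction. The last statement follows from Proposition~\ref{prop:parity}.
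\end{proof}

\section{Multiplicities over noetherian twisted CY algebras}
\label{sec:mult}

Throughout this section $A$ is a noetherian locally finite elementary twisted Calabi-Yau algebra with $g = \GKdim(A) \geq 3$. All modules are finitely generated, and hence perfect. Our goal is the inequality of Proposition~\ref{prop:ineq}.

For a left or right module $M$ and $s > 0$, put $H_M(s) = s^g \sum_p \dim(M_p) e^{-ps}$. If $M$ is a left module, then $h_M(t) = h(t) c(t)$ for a column $c(t)$ of integer Laurent polynomials. If $M$ is a right module, then $h_M(t) = c(t) h(t)$ for such a row. Hence $H_M$ is analytic at $0$, and we write
\[
H_M(s) = \eps_0(M) + \eps_1(M) s + \eps_2(M) s^2 + O(s^3).
\]
When $\GKdim(M) = g$, the number $\eps_0(M)$ is the multiplicity of \cite{ATV2}. The functions $\eps_0, \eps_1, \eps_2$ are additive on exact sequences and vanish on finite-dimensional modules, and $H_{M(m)}(s) = e^{ms} H_M(s)$. Writing $\one$ for the column of ones, we have
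\begin{equation}
\label{eq:eps0}
\eps_0(M) = \one^T C\, c(1) \quad \text{(left modules)}, \qquad \eps_0(M) = c(1)\, C \one \quad \text{(right modules)}.
\end{equation}
In particular, the values of $\eps_0$ are nonnegative integer multiples of one fixed positive rational number. We refer to this as the \emph{discreteness} of $\eps_0$.

The first lemma lets us pass between left and right modules.

\begin{lemma}
\label{lem:goldie}
There is a graded prime factor ring $\ol{A}$ of $A$ such that every nonzero graded left ideal $I$ of $\ol{A}$ satisfies
\[
\eps_0(I) > 0 \qquad \text{and} \qquad \eps_0(I) + \eps_0(\rann I) = \eps_0(\ol{A}).
\]
\end{lemma}

\begin{proof}
The minimal primes of $A$ are graded, and some product of them is zero. So $A$ has a finite filtration whose factors are finitely generated modules over graded prime factor rings. One of these rings, say $\ol{A}$, must have $\eps_0(\ol{A}) > 0$. By the graded Goldie theorem \cite{GS}, inverting the homogeneous regular elements of $\ol{A}$ gives a two-sided quotient ring $R$ that is graded simple and graded artinian.

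If $x \in \ol{A}$ is homogeneous and regular, then $\eps_0(\ol{A}/\ol{A}x) = 0$. So $\eps_0$ vanishes on torsion $\ol{A}$-modules, and induces an additive, shift-invariant function on finitely generated graded $R$-modules. There is only one graded simple $R$-module up to shift. Therefore $\eps_0(M)$ is a fixed positive multiple of the length of $R \otimes_{\ol{A}} M$. The same holds on the right, and with the same constant, since $R$ has the same graded length on both sides.

Now $RI = Re$ for an idempotent $0 \neq e \in R_0$, and $(\rann I)R = (1-e)R$. The modules $Re$ and $eR$ have the same positive length, and both assertions follow.
\end{proof}

We fix $\ol{A}$ from now on. Let $T$ be the largest graded left ideal of $A$ with $\eps_0(T) = 0$. It is a two-sided ideal, since for homogeneous $x$ the module $Tx$ is a quotient of a shift of $T$. Thus $Te_i$ is the largest submodule of $Ae_i$ on which $\eps_0$ vanishes.

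\begin{definition}
For $0 < s \leq 1$ and a left module $M$, put
\[
w_s(M) = H_M(s) - \eps_0(M), \qquad \psi_s(M) = \sup \{ w_s(E) \mid E \subseteq M \text{ a graded submodule} \}.
\]
\end{definition}

The function $w_s$ is additive, and $0 \leq \psi_s(M) \leq H_M(s)$. If $\eps_0$ and $w_s$ are regarded as a rank and a degree, then $\psi_s(M)$ is the height of the Harder-Narasimhan polygon of $M$.

\begin{lemma}
\label{lem:psi}
\begin{enumerate}
\item If $0 \to M' \to M \to M''$ is exact, then $\psi_s(M) \leq \psi_s(M') + \psi_s(M'')$. Moreover, $\psi_s$ is additive on direct sums.
\item There is an integer $m_0 \geq 1$ such that, for all $i$ and all $0 < s \leq 1$,
\[
\psi_s(Ae_i(m)) = \begin{cases} w_s(Ae_i(m)) & \text{if } m \geq m_0, \\ w_s(Te_i(m)) & \text{if } m \leq -m_0. \end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A submodule of $M$ is an extension of a submodule of $M''$ by a submodule of $M'$. For $M = M' \oplus M''$, direct sums of submodules give the opposite inequality.

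(2) Call $N \neq 0$ \emph{critical} if $\eps_0(E) = \eps_0(N) > 0$ for all nonzero submodules $E \subseteq N$. In that case $\psi_s(N(m)) = \max(0, w_s(N(m)))$, where
\[
w_s(N(m)) = e^{ms} H_N(s) - H_N(0).
\]
The function $\log H_N$ is Lipschitz on $[0,1]$. So once $|m|$ exceeds its Lipschitz constant, $w_s(N(m))$ has the sign of $m$ for all $0 < s \leq 1$.

If $\eps_0(M) > 0$ and $M'$ is maximal among the submodules with $\eps_0(M/M') > 0$, then $M/M'$ is critical. Apply this repeatedly, starting with $M = Ae_i$. By discreteness the process ends at a submodule on which $\eps_0$ vanishes. That submodule is $Te_i$, because $\eps_0$ is positive on nonzero submodules of critical modules. Let $N_1, \dots, N_l$ be the critical factors. Since $\psi_s = w_s$ on shifts of $Te_i$, part~(1) gives
\[
\psi_s(Ae_i(m)) \leq w_s(Te_i(m)) + \sum_{\nu = 1}^l \max(0, w_s(N_\nu(m))).
\]
For $m_0$ large, the right side equals $w_s(Ae_i(m))$ if $m \geq m_0$ and $w_s(Te_i(m))$ if $m \leq -m_0$. The reverse inequalities hold by definition.
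\end{proof}

Write $q(t)_{ij} = \sum_r q_{ij,r} t^r$. Given an array $f = (f_{i,m})$ of real numbers, with $1 \leq i \leq n$ and $m \in \Z$, define a new array by
\[
(\partial f)_{j,p} = \sum_{i,r} q_{ij,r}\, f_{i,-p-r}.
\]
If we think of $f_{i,m}$ as a value assigned to $Ae_i(m)$, then $(\partial f)_{j,p}$ is the alternating sum of these values over the minimal resolution of $Se_j(-p)$, by Theorem~\ref{thm:RR}(2).

\begin{lemma}
\label{lem:harmonic}
Let $B$ be one of the bimodules $T$ and $A/T$.
\begin{enumerate}
\item If $f_{i,m} = \eps_\nu(Be_i(m))$ with $0 \leq \nu \leq 2$, then $\partial f = 0$.
\item If $f_{i,m} = w_s(Be_i(m))$, then $(\partial f)_{j,p} = O(s^g e^{-ps})$, uniformly in $p$ and in $0 < s \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensor $B$ with the minimal resolution of $Se_j(-p)$. By additivity, $(\partial f)_{j,p}$ is the alternating sum of the values of $\eps_\nu$, or of $w_s$, on the modules $\Tor_l^A(B, Se_j)(-p)$. These are finite-dimensional, because $B$ is a perfect right module.
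\end{proof}

\begin{proposition}
\label{prop:ineq}
Let $\theta^s$ be the result of applying $\partial$ to the array $\psi_s(Ae_i(m))$.
\begin{enumerate}
\item $\theta^s_{j,p} = O(s^g e^{-ps})$, uniformly in $p \geq m_0$ and in $0 < s \leq 1$.
\item If $M$ has projective dimension at most $2$, then $\sum_{j,p} \theta^s_{j,p} \dim(e_j M_p) \geq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(1) follows from Lemmas~\ref{lem:psi}(2) and~\ref{lem:harmonic}(2).

For part~(2), substitute the definition of $\theta^s$ into the sum. The resulting series converges absolutely, since $0 \leq \psi_s(Ae_i(-p)) \leq e^{-ps} H_A(s)$ and $M$ is left bounded of polynomial growth. Rearranging gives
\[
\sum_{i,p} \psi_s(Ae_i(-p)) \sum_{j,r} q_{ij,r} \dim (e_j M_{p-r}).
\]
Let $0 \to Q_2 \to Q_1 \to Q_0 \to M \to 0$ be the minimal resolution. By Theorem~\ref{thm:RR}(2) and additivity on direct sums, the expression above is $\psi_s(Q_0) - \psi_s(Q_1) + \psi_s(Q_2)$. This is nonnegative by Lemma~\ref{lem:psi}(1).
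\end{proof}

\section{Twisted CY algebras of global dimension 2 and 3}
\label{sec:dim3}

We now complete the proof of Theorem~\ref{thm:main1}. Keep the notation of Section~\ref{sec:mult}. In Lemmas~\ref{lem:approx} and~\ref{lem:sign} we assume, toward a contradiction, that
\[
d = 3 \qquad \text{and} \qquad g > 3.
\]

Every submodule $M$ of a shift of $\ol{A}$ has projective dimension at most $2$. Indeed, $\Hom_A(S, M) = 0$ by Lemma~\ref{lem:goldie}. The dual of the minimal resolution of $S$ resolves $\Ext^3_A(S,A)$, so
\[
\Tor_3^A(\Ext^3_A(S,A), M) \cong \Hom_A(S,M) = 0.
\]
By Theorem~\ref{thm:RR}(1), this means that $\Tor_3^A(S,M) = 0$.

We will turn Proposition~\ref{prop:ineq} into a finite system of linear inequalities. Let $\mc{F}$ be the real vector space of arrays $f$ such that $f_{i,m} = 0$ for $m \leq -m_0$ and, for some real numbers $\lambda'$ and $\lambda$,
\begin{equation}
\label{eq:F}
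f_{i,m} = (\lambda' \eps_1 + \lambda \eps_2)\big((A/T)e_i(m)\big) \qquad \text{for all } i \text{ and all } m \geq m_0.
\end{equation}
This space is finite-dimensional. The right side of \eqref{eq:F} is a polynomial in $m$ of the form
\begin{equation}
\label{eq:quadratic}
\tfrac12 \lambda\, \eps_0(Ae_i)\, m^2 + O(m),
\end{equation}
so $\lambda = \lambda(f)$ is a well-defined linear functional on $\mc{F}$. Put $K = m_0 + \deg q$. By Lemma~\ref{lem:harmonic}(1), every $f \in \mc{F}$ has $(\partial f)_{j,p} = 0$ for $|p| > K$.

\begin{definition}
A \emph{ladder} is a sequence $U = (U_p)_{|p| \leq K}$ of graded right ideals of $\ol{A}$ such that $A_{p'-p} U_p \subseteq U_{p'}$ whenever $p \leq p'$. It determines the linear functional
\[
\phi_U(f) = \sum_{j} \sum_{|p| \leq K} (\partial f)_{j,p}\, \eps_0(e_j U_p) \qquad (f \in \mc{F}).
\]
\end{definition}

We have $0 \leq \eps_0(e_jU_p) \leq \eps_0(\ol{A})$. By discreteness, there are only finitely many distinct functionals $\phi_U$.

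\begin{lemma}
\label{lem:approx}
There are a constant $\kappa$ and elements $f^s \in \mc{F}$, for $0 < s \leq 1$, such that $\lambda(f^s) = s^2$ and $\phi_U(f^s) \geq -\kappa s^3$ for every ladder $U$.
\end{lemma}

\begin{proof}
Put $v_s = s\eps_1 + s^2 \eps_2$, so that $w_s(M) = v_s(M) + O(s^3)$ for each fixed $M$. Define $f^s \in \mc{F}$ by taking $\lambda' = s$ and $\lambda = s^2$ in \eqref{eq:F}, and by setting
\[
f^s_{i,m} = \psi_s(Ae_i(m)) - v_s(Te_i(m)) \qquad \text{for } |m| < m_0.
\]
By Lemma~\ref{lem:psi}(2), for every fixed $i$ and $m \in \Z$ we have
\[
\psi_s(Ae_i(m)) = f^s_{i,m} + v_s(Te_i(m)) + O(s^3).
\]
Applying $\partial$ and using Lemma~\ref{lem:harmonic}(1) gives
\begin{equation}
\label{eq:close}
\theta^s_{j,p} = (\partial f^s)_{j,p} + O(s^3) \qquad \text{for } |p| \leq K.
\end{equation}

Let $U$ be a ladder. Extend it by $U_p = 0$ for $p < -K$ and $U_p = \ol{A}$ for $p > K$. For each $m \in \Z$, the space $\bigoplus_p (U_p)_{m+p}$ is a left submodule of $\ol{A}(m)$. It has projective dimension at most $2$, so Proposition~\ref{prop:ineq}(2) gives
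\[
\sum_{j,p} \theta^s_{j,p} \dim (e_j U_p)_{m+p} \geq 0.
\]
Fix $s$ and let $0 < y < s/2$. Multiplying by $y^g e^{-my}$ and summing over $m$, we obtain
\[
\sum_{j} \sum_{p \geq -K} \theta^s_{j,p}\, e^{py} H_{e_jU_p}(y) \geq 0.
\]
Here $H_{e_jU_p}(y) \leq H_A(y)$ is bounded. So by Proposition~\ref{prop:ineq}(1), the terms are bounded in absolute value by a constant multiple of $e^{-ps/2}$, independently of $y$. This justifies the interchange of sums and allows us to let $y \to 0$, giving
\[
\sum_{j} \sum_{p \geq -K} \theta^s_{j,p}\, \eps_0(e_jU_p) \geq 0.
\]
By Proposition~\ref{prop:ineq}(1) again, the terms with $p > K$ contribute $O(s^{g-1})$, which is $O(s^3)$ because $g > 3$. By \eqref{eq:close}, the remaining terms contribute $\phi_U(f^s) + O(s^3)$. The implied constants do not depend on $U$.
\end{proof}

The next lemma is where the functional equation enters. The maximal slope argument in its proof is familiar from the theory of stability for quiver representations \cite{Ki}.

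\begin{lemma}
\label{lem:sign}
If $f \in \mc{F}$ satisfies $\phi_U(f) \geq 0$ for every ladder $U$, then $\lambda(f) \leq 0$.
\end{lemma}

\begin{proof}
Write $\theta = \partial f$ and $\lambda = \lambda(f)$. Let $F(t)$ and $\Theta(t)$ be the columns with entries $\sum_m f_{i,m} t^m$ and $\sum_p \theta_{j,p} t^p$. Then $F$ is rational, $\Theta$ is a Laurent polynomial, and the definition of $\partial$ says that $\Theta(t^{-1}) = q(t)^T F(t)$. By \eqref{eq:functional},
\[
h(t) \Theta(t) = h(t) q(t^{-1})^T F(t^{-1}) = -(Pt^L)^{-1} F(t^{-1}).
\]
From \eqref{eq:quadratic} and \eqref{eq:eps0} we get the Laurent expansion $F(e^{-s}) = \lambda s^{-3} C^T \one + O(s^{-2})$. Replacing $s$ by $-s$ and using Proposition~\ref{prop:parity}, we find
\[
h(e^{-s}) \Theta(e^{-s}) = \lambda s^{-3} C \one + O(s^{-2}).
\]

Regard $\ol{A}$ as a right module, and put
\[
G(t) = h_{\ol{A}}(t) \Theta(t) = \sum_m G_m t^m, \qquad G_m = \sum_{j,p} \theta_{j,p} \dim (\ol{A}_{m-p} e_j).
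\]
Writing $h_{\ol{A}}(t) = c(t)h(t)$ and using \eqref{eq:eps0}, we obtain
\begin{equation}
\label{eq:G}
G(e^{-s}) = \lambda\, \eps_0(\ol{A})\, s^{-3} + O(s^{-2}).
\end{equation}
Since $g > 3$, it follows that $s^g G(e^{-s}) \to 0$, that is,
\begin{equation}
\label{eq:rankzero}
\sum_{j,p} \theta_{j,p}\, \eps_0(\ol{A} e_j) = 0.
\end{equation}
By \eqref{eq:G}, it suffices to prove that $G_m \leq 0$ for all $m$.

For a finite-dimensional right module $Y$, put $\theta(Y) = \sum_{j,p} \theta_{j,p} \dim (Y_{-p} e_j)$. Let $X^m$ be the right module $\ol{A}(m)_{\geq -K}/\ol{A}(m)_{>K}$, so that $G_m = \theta(X^m)$. Suppose that $G_m > 0$ for some $m$. Choose a nonzero submodule $Y \subseteq X^m$ for which $\rho = \theta(Y)/\dim Y$ is as large as possible. Then $\rho > 0$, and every quotient $Y'$ of $Y$ satisfies $\theta(Y') \geq \rho \dim Y'$. The same inequality holds for every quotient of a finite direct sum of copies of $Y$, since such a module is filtered by quotients of $Y$.

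For $|p| \leq K$, let $I_p$ be the left ideal of $\ol{A}$ generated by $Y_{-p} \subseteq \ol{A}_{m-p}$. For each integer $l$, the submodule
\[
\ol{A}_{l-m} Y = \bigoplus_{|p| \leq K} (I_p)_{l-p}
\]
of $X^l$ is a quotient of a finite direct sum of copies of $Y$. Hence
\[
\sum_{j}\sum_{|p| \leq K} (\theta_{j,p} - \rho) \dim (I_p e_j)_{l-p} \geq 0.
\]
Multiply by $s^g e^{-ls}$, sum over $l$, and let $s \to 0$. Some $I_pe_j$ is nonzero, so by Lemma~\ref{lem:goldie} we get
\begin{equation}
\label{eq:positive}
\sum_{j,p} \theta_{j,p}\, \eps_0(I_p e_j) \geq \rho \sum_{j,p} \eps_0(I_p e_j) > 0.
\end{equation}

Now put $U_p = \rann I_p$. For $p \leq p'$ we have $I_{p'} A_{p'-p} \subseteq I_p$, because $Y$ is a right module. So $U$ is a ladder. We have
\[
\rann(I_p e_j) = (1-e_j)\ol{A} \oplus e_j U_p, \qquad \rann(\ol{A} e_j) = (1-e_j) \ol{A}.
\]
Applying the formula of Lemma~\ref{lem:goldie}, which also holds for the zero ideal, to both left ideals gives $\eps_0(e_jU_p) = \eps_0(\ol{A}e_j) - \eps_0(I_pe_j)$. Then \eqref{eq:rankzero} and \eqref{eq:positive} show that $\phi_U(f) < 0$, contrary to the hypothesis.
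\end{proof}

\begin{theorem}
\label{thm:dim3}
A noetherian locally finite graded twisted Calabi-Yau algebra of dimension $3$ has GK-dimension $3$.
\end{theorem}

\begin{proof}
We may assume that the algebra is elementary. Its GK-dimension $g$ is finite by Theorem~\ref{thm:RR}(4), and $g \geq 3$ by Proposition~\ref{prop:lower}. Suppose that $g > 3$. By Lemma~\ref{lem:sign}, the functional $-\lambda$ is nonnegative on the cone in $\mc{F}$ defined by the finitely many inequalities $\phi_U \geq 0$. By Farkas' lemma, $-\lambda$ is a finite sum $\sum_U c_U \phi_U$ with all $c_U \geq 0$. Evaluating at the elements $f^s$ of Lemma~\ref{lem:approx} gives
\[
-s^2 \geq -\kappa s^3 \sum_U c_U,
\]
which is false for small $s$.
\end{proof}

\begin{corollary}
\label{cor:dim2}
If $A$ is a locally finite graded twisted Calabi-Yau algebra of dimension $2$ with $\GKdim(A) < \infty$, then $\GKdim(A) = 2$.
\end{corollary}

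\begin{proof}
Such an algebra is noetherian by \cite[Theorem~6.6]{RR1}. So $A \otimes_k k[z]$, with $\deg z = 1$, is noetherian and twisted Calabi-Yau of dimension $3$. Its GK-dimension is $\GKdim(A) + 1$, and Theorem~\ref{thm:dim3} applies.
\end{proof}

\section{CY algebras of global dimension 4 and higher}
\label{sec:dim4}

In this final section we prove Theorem~\ref{thm:main2}. The field $k$ is infinite, of characteristic different from $3$. We write $\OO = \OO_{\PP^1}$, and for a sheaf $\mc{E}$ on $\PP^1$ the notation $\mc{E}(j)$ means $\mc{E} \otimes \OO(j)$.

We begin by reviewing Sklyanin algebras. Let $V$ have basis $x_0, x_1, x_2$, indexed by $\Z/3$, and put
\[
f_i = a x_{i+1} x_{i+2} + b x_{i+2} x_{i+1} + c x_i^2, \qquad
M = \begin{pmatrix} c x_0 & b x_2 & a x_1 \\ a x_2 & c x_1 & b x_0 \\ b x_1 & a x_0 & c x_2 \end{pmatrix}.
\]
If $x$ and $f$ denote the columns $(x_i)$ and $(f_i)$, then $Mx = f$ and $x^T M = f^T$. In commuting variables,
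\[
\det M = (a^3 + b^3 + c^3) x_0 x_1 x_2 - abc\,(x_0^3 + x_1^3 + x_2^3).
\]
Let $\mathfrak{D} \subseteq \PP^2(\ol{k})$ be the finite set of points $(a:b:c)$ at which two coordinates vanish, or $a^3 = b^3 = c^3$, or $abc = a^3+b^3+c^3 = 0$.

Suppose that $(a:b:c) \notin \mathfrak{D}$. Then $E = \{\det M = 0\}$ is a member of the Hesse pencil, so it is a smooth cubic or a triangle. Moreover, $M$ has rank at least $2$ at every point of $\PP^2$. Indeed, the vanishing of the $2 \times 2$ minors says that
\[
(ab, ac, bc)\, x_i^2 = (c^2, b^2, a^2)\, x_{i+1} x_{i+2} \qquad \text{for all } i.
\]
Choosing $i$ with $x_i \neq 0$ shows that $(ab,ac,bc)$ is a multiple of $(c^2,b^2,a^2)$. This forces two of $a,b,c$ to vanish, or $a^3 = b^3 = c^3$. Thus the relations $f_i$ define a nondegenerate standard algebra in the sense of \cite{ATV1}, and the following result applies.

\begin{theorem}
\label{thm:ATV}
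(\cite[Theorems~1 and~2]{ATV1})
Work over $\ol{k}$, let $(a:b:c) \notin \mathfrak{D}$, and let $\Lambda$ be the algebra with generators $x_i$ and relations $f_i$.
\begin{enumerate}
\item $\Lambda$ has Hilbert series $(1-t)^{-3}$, and its trivial module has the free resolution
\[
0 \to \Lambda \xrightarrow{x^T} \Lambda^3 \xrightarrow{M} \Lambda^3 \xrightarrow{x} \Lambda.
\]
\item The bilinear forms $f_i$ cut out in $\PP^2 \times \PP^2$ the graph of an automorphism $\sigma$ of $E$. The natural map from $\Lambda$ to the twisted homogeneous coordinate ring $B(E, \OO_E(1), \sigma)$ is surjective, with kernel $\gamma\Lambda = \Lambda\gamma$ for some $0 \neq \gamma \in \Lambda_3$.
\end{enumerate}
\end{theorem}

Now let $u, v$ be a basis of $H^0(\OO(1))$. From here on $a, b, c$ denote linear forms that span $H^0(\OO(1))$ and parametrize a line missing $\mathfrak{D}$. A general choice has these properties. In characteristic $0$, so does $(u, v, 2u+4v)$. Its points on the coordinate axes are $(0:1:4)$, $(1:0:2)$, and $(2:-1:0)$, none of which lies in $\mathfrak{D}$, and $|2 + 4\omega| > 1$ for every cube root of unity $\omega$.

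Put $\mc{V} = V \otimes \OO(1)$. The $f_i$ now define a subbundle $\mc{R} \cong \OO(1)^3$ of $\mc{V}^{\otimes 2}$, and $w = \sum_i x_i f_i = \sum_i f_i x_i$ defines a subbundle $\mc{W} \cong \OO(2)$ of $\mc{V}^{\otimes 3}$. Consider the sheaf of graded algebras
\[
\mc{B} = \bigoplus_{p \geq 0} \mc{B}_p = T_{\OO}(\mc{V})/(\mc{R}).
\]
Its geometric fibers are the algebras of Theorem~\ref{thm:ATV}. They all have the same Hilbert series, so each $\mc{B}_p$ is a vector bundle. Since $\mc{B}_p$ is a quotient of $V^{\otimes p} \otimes \OO(p)$,
\begin{equation}
\label{eq:vanish}
H^1(\mc{B}_p(j)) = 0 \qquad \text{whenever } p + j \geq -1.
\end{equation}

We pass to a quiver algebra using Beilinson's tilting bundle $\mc{T} = \OO(1) \oplus \OO$ \cite{Be}, as in the familiar construction of the conifold algebra from $\operatorname{Sym}(\OO(1)^2)$.

\begin{definition}
Let $\mc{A} = \sEnd(\mc{T}) \otimes_{\OO} \mc{B}$, and let
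\[
A = H^0(\mc{A}) = \begin{pmatrix} H^0(\mc{B}) & H^0(\mc{B}(1)) \\ H^0(\mc{B}(-1)) & H^0(\mc{B}) \end{pmatrix}.
\]
We grade $A$ by placing $H^0(\mc{B}_p(j))$ in degree $2p + j$.
\end{definition}

Thus $A$ is locally finite, $A_0 = ke_1 \oplus ke_2$, and $A_1$ is the sum of $e_1A_1e_2 = ku + kv$ and $e_2A_1e_1 = V$. By \eqref{eq:vanish}, $H^1(\mc{A}) = 0$.

\begin{proposition}
\label{prop:cy4}
The algebra $A$ is Calabi-Yau of dimension $4$.
\end{proposition}

\begin{proof}
We first work relative to $\PP^1$, with tensor products over $\OO$. Put $\mc{C} = \mc{B} \otimes \mc{B}\op$. The usual self-dual complex of a superpotential \cite{Bo} becomes a complex of $\mc{C}$-modules
\[
0 \to \mc{B} \otimes \mc{W} \otimes \mc{B} \to \mc{B} \otimes \mc{R} \otimes \mc{B} \to \mc{B} \otimes \mc{V} \otimes \mc{B} \to \mc{B} \otimes \mc{B} \to \mc{B} \to 0.
\]
In the local bases $w$, $f_i$, $x_j$ given by a trivialization of $\OO(1)$, the three differentials have entries
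\[
x_i \otimes 1 - 1 \otimes x_i, \qquad M_{ij} \otimes 1 + 1 \otimes M_{ji}, \qquad x_j \otimes 1 - 1 \otimes x_j.
\]
On each geometric fiber the complex is exact, by Theorem~\ref{thm:ATV}(1) and the graded Nakayama lemma. In each degree it is a bounded complex of vector bundles, so it is exact.

Dualizing over $\mc{C}$ transposes these matrices and exchanges the two tensor factors, which reproduces the same matrices up to sign. The perfect pairing $\mc{V} \otimes \mc{R} \to \mc{W}$ with $x_i \otimes f_j \mapsto \delta_{ij} w$ is globally defined. So the dual of the resolution is the resolution tensored with $\mc{W}^{-1}$. Hence $\sExt^i_{\mc{C}}(\mc{B}, \mc{C})$ is the bimodule $\mc{B}(-2)$ for $i = 3$ and is zero otherwise.

Next consider $\mc{B}^e = \mc{B} \boxtimes \mc{B}\op$ on $\PP^1 \times \PP^1$, and regard $\mc{B}$ as a $\mc{B}^e$-module supported on the diagonal. The sheaf $\mc{B}^e$ is flat over $\PP^1 \times \PP^1$ and restricts to $\mc{C}$ on the diagonal, which is a Cartier divisor with normal bundle $\OO(2)$. So $\mc{B}$ is locally perfect over $\mc{B}^e$, and change of rings gives
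\[
\sExt^i_{\mc{B}^e}(\mc{B}, \mc{B}^e) \cong \sExt^{i-1}_{\mc{C}}(\mc{B}, \mc{C}) \otimes \OO(2).
\]
This is the bimodule $\mc{B}$ for $i = 4$ and is zero otherwise.

Put $\mc{G} = \mc{T} \boxtimes \mc{T}^\vee$ and $\mc{A}^e = \mc{A} \boxtimes \mc{A}\op = \sEnd(\mc{G}) \otimes \mc{B}^e$. The functor $\mc{G} \otimes -$ is a Morita equivalence from $\mc{B}^e$-modules to $\mc{A}^e$-modules. It takes $\mc{B}$ to $\mc{A}$, and $\mc{B}^e \otimes \mc{G}^\vee$ to $\mc{A}^e$. Thus $\mc{A}$ is locally perfect over $\mc{A}^e$, and as right $\mc{A}^e$-modules
\begin{equation}
\label{eq:localCY}
\sExt^i_{\mc{A}^e}(\mc{A}, \mc{A}^e) \cong \sExt^i_{\mc{B}^e}(\mc{B}, \mc{B}^e) \otimes \mc{G}^\vee \cong \begin{cases} \mc{A} & i = 4, \\ 0 & i \neq 4. \end{cases}
\end{equation}

Finally, let $\mc{D}$ be the derived category of complexes of $\mc{A}^e$-modules with quasi-coherent cohomology. Since $R\Gamma$ commutes with direct sums, locally perfect objects of $\mc{D}$ are compact. The object $\mc{A}^e$ generates $\mc{D}$, because $R\Gamma(\mc{G} \otimes \mc{E}) = 0$ implies $\mc{E} = 0$ by Beilinson's resolution of the diagonal. By the K\"unneth formula and the vanishing of $H^1(\mc{A})$, we have $R\Gamma(\mc{A}^e) = A^e$. Keller's theorem on compact generators \cite[Section~4.3]{Kel} now shows that $R\Gamma$ is an equivalence from $\mc{D}$ to the derived category of $A^e$. It sends the compact object $\mc{A}$ to $A$, so $A$ is perfect over $A^e$. By \eqref{eq:localCY}, there are isomorphisms of right $A^e$-modules
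\[
\Ext^i_{A^e}(A, A^e) \cong \Ext^i_{\mc{A}^e}(\mc{A}, \mc{A}^e) \cong H^{i-4}(\mc{A}).
\]
The last group is $A$ for $i = 4$ and is zero otherwise.
\end{proof}

\begin{proposition}
\label{prop:hs4}
\begin{enumerate}
\item The matrix Hilbert series of $A$ is \eqref{eq:hs4}, and $\GKdim(A) = 6$.
\item $A$ is the quotient of $kQ$ by the relations \eqref{eq:relations}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In $K_0(\PP^1)$ put $\eta = [\OO(1)] - 1$. Then $\eta^2 = 0$, and a bundle of rank $r$ and degree $\delta$ has class $r + \delta\eta$. For $p \geq 1$, Theorem~\ref{thm:ATV}(1) gives exact sequences
\[
0 \to \mc{B}_{p-3} \otimes \mc{W} \to \mc{B}_{p-2} \otimes \mc{R} \to \mc{B}_{p-1} \otimes \mc{V} \to \mc{B}_p \to 0.
\]
Therefore
\begin{equation}
\label{eq:K0}
\begin{split}
\sum_p [\mc{B}_p] z^p &= \big(1 - 3(1+\eta) z + 3(1+\eta) z^2 - (1+2\eta) z^3\big)^{-1} \\
&= \frac{1}{(1-z)^3} + \eta\, \frac{3z - 3z^2 + 2z^3}{(1-z)^6}.
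\end{split}
\end{equation}
By \eqref{eq:vanish} and Riemann-Roch, for $j \geq -1$ we obtain
\[
\sum_p \dim H^0(\mc{B}_p(j))\, z^p = \frac{(j+1)(1-z)^3 + 3z - 3z^2 + 2z^3}{(1-z)^6}.
\]
The numerator is $1 + z^3$ for $j = 0$ and $2 - 3z + 3z^2$ for $j = 1$. Setting $z = t^2$ and multiplying by $t^j$ gives \eqref{eq:hs4}. Every entry has a pole of order $6$ at $t = 1$ and no other pole except at $t=-1$, so $\GKdim(A) = 6$.

(2) We first check that $A$ is generated by $A_0$ and $A_1$. For $p + j \geq 0$, the surjection $\mc{B}_p(j) \otimes H^0(\OO(1)) \to \mc{B}_p(j+1)$ has kernel $\mc{B}_p(j-1)$. For $p, j \geq 0$, the kernel of the surjection $\mc{B}_p(j) \otimes V \to \mc{B}_{p+1}(j-1)$ is a quotient of $\mc{B}_{p-1}(j)^3$. By \eqref{eq:vanish}, both maps are surjective on global sections. So $A_{m+1} = A_m A_1$ for all $m \geq 0$, and $A$ is a quotient of $kQ$.

Inverting \eqref{eq:hs4} gives
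\[
q(t) = I - \begin{pmatrix} 0&2\\3&0 \end{pmatrix} t + \begin{pmatrix} 0&3\\3&0 \end{pmatrix} t^3 - \begin{pmatrix} 0&3\\2&0 \end{pmatrix} t^5 + I t^6,
\]
so $Pt^L = It^6$ in Theorem~\ref{thm:RR}(3). Homological degrees $0$ and $1$ of the minimal resolution of $S$ contribute the first two terms of $q(t)$. By the symmetry of this resolution \cite[Proposition~6.4(1)]{RR2}, the contribution of homological degree $4-i$ is obtained from that of degree $i$ by transposing and replacing $t^r$ by $t^{6-r}$. So degrees $3$ and $4$ contribute the last two terms, and degree $2$ contributes the middle one. Hence $A$ has exactly six minimal relations, all cubic. The six elements \eqref{eq:relations} are linearly independent in $kQ$ and vanish in $A$, so they generate the ideal of relations.
\end{proof}

\begin{remark}
By \eqref{eq:K0}, the rank of $\mc{B}_p$ is asymptotic to $p^2/2$ and its degree to $p^5/60$. For the symmetric algebra of a rank $3$ bundle, the degree would be $O(p^3)$. This difference accounts for the excess of $2$ in the GK-dimension. A similar excess occurs for the twisted homogeneous coordinate rings of surfaces with GK-dimension $5$ found by Artin and Van den Bergh \cite{AV}; see also \cite{Kee}.
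\end{remark}

It remains to prove that $A$ is noetherian. In order to handle tensor powers, we show that it is universally noetherian in the sense of \cite{ASZ}. The local part of the argument adapts the methods of \cite{ATV1, AV, ASZ} to a family of cubics.

\begin{proposition}
\label{prop:noeth}
For every noetherian $k$-algebra $R$, the algebra $A \otimes_k R$ is noetherian.
\end{proposition}

\begin{proof}
The opposite of $A$ is an algebra of the same kind, with $a$ and $b$ exchanged. So it suffices to treat right ideals. Let $W = \Spec k[\zeta]$ be one of the two standard charts of $\PP^1$, and trivialize $\OO(1)$ on $W$. We first show that $\mc{B}(W) \otimes_k R$ is right noetherian.

Let $Z \subseteq W \times \PP^2$ be the flat family of cubics $\det M = 0$, and let $\mc{L}$ be the pullback of $\OO_{\PP^2}(1)$ to $Z$. Since $M$ has rank at least $2$ everywhere, it is locally equivalent to $\diag(1,1,\det M)$. So the subscheme of $W \times \PP^2 \times \PP^2$ cut out by the $f_i$ maps isomorphically onto $Z$ under both projections. It is therefore the graph of an automorphism $\sigma$ of $Z$ over $W$. Put
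\[
\mc{L}_p = \mc{L} \otimes \sigma^*\mc{L} \otimes \cdots \otimes (\sigma^{p-1})^*\mc{L}, \qquad B = \bigoplus_{p \geq 0} H^0(Z, \mc{L}_p),
\]
with the usual twisted multiplication. If $p > 3r \geq 0$, then $\mc{L}^{-r} \otimes \mc{L}_p$ has positive degree on every component of every geometric fiber of $Z \to W$. These fibers are reduced and have trivial dualizing sheaf. By Serre duality on the fibers and base change,
\begin{equation}
\label{eq:ample}
H^1(Z, \mc{L}^{-r} \otimes \mc{L}_p) = 0 \qquad \text{for } p > 3r \geq 0.
\end{equation}
For the same reason, each $B_p$ with $p \geq 1$ is a finite free module over $B_0 = k[\zeta]$ whose formation commutes with base change.

By Theorem~\ref{thm:ATV}(2) and Nakayama's lemma, the natural map $\mc{B}(W) \to B$ is surjective. Its kernel commutes with base change, and in degree $3$ it is free of rank one, say with generator $\gamma$. Checking on fibers again, the kernel equals both $\gamma\mc{B}(W)$ and $\mc{B}(W)\gamma$. An $\N$-graded ring is right noetherian if its quotient by a homogeneous normal element of positive degree is so \cite[Lemma~8.2]{ATV1}. Thus we need only show that $B \otimes R$, with $R$ in degree $0$, is right noetherian, and for this it suffices to consider graded right ideals.

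Let $I$ be a graded right ideal of $B \otimes R$. Each $I_p$ is finitely generated over $k[\zeta] \otimes R$. It generates a subsheaf $\mc{I}_p \otimes \mc{L}_p$ of $\mc{L}_p \otimes R$, where $\mc{I}_p$ is a sheaf of right ideals in $\OO_Z \otimes R$. Since $\mc{L}$ is globally generated, $\mc{I}_p \subseteq \mc{I}_{p+1}$. By the Hilbert basis theorem this chain stabilizes, say at $\mc{I}_l$. Generators of $I_l$ give an exact sequence
\[
0 \to \mc{N} \to (\mc{L}_l^{-1} \otimes R)^{\oplus m} \to \mc{I}_l \to 0.
\]
The kernel $\mc{N}$ is a quotient of a finite sum of copies of $\mc{L}^{-r} \otimes R$, for some $r \geq 0$. Quasi-coherent sheaves on $Z$ have no $H^2$, so \eqref{eq:ample} gives $H^1(\mc{N} \otimes \mc{L}_p) = 0$ for $p > 3r$. Hence for large $p$,
\[
I_p \subseteq H^0(\mc{I}_l \otimes \mc{L}_p) = I_l\, (B_{p-l} \otimes R),
\]
and $I$ is finitely generated. We conclude that $\mc{B}(W) \otimes R$ is right noetherian, and so is $\mc{A}(W) \otimes R \cong M_2(\mc{B}(W) \otimes R)$.

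Now let $I$ be any right ideal of $A \otimes R$, and let $\mc{I}$ be the sheaf of right ideals of $\mc{A} \otimes R$ that it generates. By what we have just proved, finitely many elements of $I$ generate $\mc{I}$. Let $I' \subseteq I$ be the right ideal that they generate, and form the corresponding exact sequence
\[
0 \to \mc{K} \to (\mc{A} \otimes R)^{\oplus m} \to \mc{I} \to 0.
\]
Then $I/I'$ embeds in $H^1(\mc{K})$. The sheaf $\mc{K}$ is locally finitely generated, so it is a quotient of a finite sum of copies of $\mc{A}(-r) \otimes R$, for some $r$. By \eqref{eq:vanish}, $H^1(\mc{A}(-r))$ is finite-dimensional. Therefore $H^1(\mc{K})$ is a finitely generated right $R$-module. So is $I/I'$, and thus $I$ is finitely generated.
\end{proof}

Taking $R = k$ completes the proof of parts (1) and (2) of Theorem~\ref{thm:main2}. We close with part~(3).

\begin{corollary}
\label{cor:higher}
For integers $d \geq 4$ and $0 \leq m \leq d/4$, the algebra $A^{\otimes m} \otimes k[z_1, \dots, z_{d-4m}]$, with $\deg z_i = 1$, is locally finite, noetherian, and Calabi-Yau of dimension $d$. Its GK-dimension is $d + 2m$.
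\end{corollary}

\begin{proof}
It is Calabi-Yau of dimension $4m + (d-4m) = d$ by Proposition~\ref{prop:cy4}, and it is noetherian by repeated use of Proposition~\ref{prop:noeth}. Hilbert series multiply under tensor products, so its Hilbert series has a pole of order $6m + (d - 4m)$ at $t = 1$.
\end{proof}

\end{document}
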